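\documentclass[aps,pre,10pt,onecolumn,tightenlines,amsmath,amssymb]{revtex4}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\|#1\|}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}

\begin{document}

\title{Multilocality without fusion rules and its ultraviolet threshold in two-dimensional and three-dimensional turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

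\begin{abstract}
Multilocality is the scale locality of the terms obtained by applying the nonlinear interactions operator $p$ times to the generalized structure functions of turbulence. It has previously been argued, for all $p$, from the fusion rules hypothesis. We prove multilocality of the coarse-grained terms from homogeneity, incompressibility, and a bound on one standard structure function, with no fusion rules. In the IR limit it holds at every order and for either cascade direction. In the UV limit it holds when $\zeta_{p+1}>p-1$, and we show that this threshold is optimal for every $p$. The fusion rules do not remove the need for a threshold. Gaussian isotropic ensembles with a Kolmogorov spectrum obey them and are multilocal for $p\leq 3$, but their $p=4$ term can diverge as $\eta^{-2/3}$ with the small-scale cutoff $\eta$, in both two and three dimensions. The earlier IR claim thus holds without its main hypothesis, and the earlier UV claim has to be restricted.
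\end{abstract}

\maketitle

\section{Introduction}

The dimensional predictions for the cascades of three-dimensional \cite{K41} and two-dimensional \cite{Kr67} turbulence presuppose that the dynamics at an inertial-range scale $R$ is insensitive to much larger and much smaller eddies. Belinicher and L'vov \cite{BL} showed how to separate this question from the sweeping of small eddies by large ones. L'vov and Procaccia \cite{LP} then posed it for the exact hierarchy that governs the generalized structure functions
\begin{equation}
F_n=\Big\langle\prod_{k=1}^n w_{\alpha_k}(\bx_k,\bx_k')\Big\rangle,\qquad w_\alpha(\bx,\bx')=u_\alpha(\bx)-u_\alpha(\bx').
\end{equation}
Apart from sweeping, the nonlinearity enters the equation for $\partial F_n/\partial t$ through a term $\cO_nF_{n+1}$, with $\cO_n$ a linear integrodifferential operator. They deduced its locality from the fusion rules, which are hypothesized asymptotic laws for $F_n$ when some velocity differences are much shorter than the others. Gkioulekas \cite{G08} carried the argument over to two dimensions.

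Higher time derivatives of $F_n$ involve the terms $\cO_n\cO_{n+1}\cdots\cO_{n+p-1}F_{n+p}$. Gkioulekas \cite{G16} named their locality \emph{multilocality}. He argued that the fusion rules imply it for all $p$, in the ultraviolet (UV) and infrared (IR) limits and for all three cascades, so that these terms scale as $R^{\zeta_{n+p}-p}$. His IR argument needs a new fusion rule for two distant groups of points and, for the inverse cascade, the positivity of a further decorrelation exponent. These hypotheses have not been proved for Navier-Stokes turbulence.

A second line of work assumes only regularity of the velocity field. Eyink \cite{E05} and Eyink and Aluie \cite{EA} proved the locality of the energy flux in this way, which corresponds to a single application of the nonlinearity. Isett \cite{Isett} bounded repeated material derivatives along the coarse-grained flow, in the supremum norm, for H\"older continuous Euler solutions on the torus. Colombo, De Rosa, and Forcella \cite{CDF} extended the lowest-order of these time regularity results to Besov spaces. These papers do not address the terms $\cO_n\cdots\cO_{n+p-1}F_{n+p}$, for which one needs ensemble moments in place of uniform bounds, and control of arbitrarily large scales.

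In this paper we determine when multilocality follows from moment bounds alone. Following Refs.~\cite{E05,EA}, we test locality by removing scales from the velocity field. Let $M_{n,p}(\eta,L)$ be the term $\cO_n\cdots\cO_{n+p-1}F_{n+p}$, evaluated on the part of the velocity field with scales between $\eta$ and $L$, and averaged over the endpoints against smooth test functions of width $R$. Here $\eta\leq R\leq L$, $n\geq2$, and $p\geq1$; precise definitions are in Section II.A. Multilocality means that $M_{n,p}$ becomes independent of $\eta$ and $L$ as they recede from $R$. We write $S_q(\br)=\avg{|u(\bx+\br)-u(\bx)|^q}$ and
\begin{equation}
\sigma_p=(p+1)h-(p-1),\qquad
\Gamma_p=\begin{cases}1,&\sigma_p>0,\\ 1+\ln(R/\eta),&\sigma_p=0,\\ (R/\eta)^{-\sigma_p},&\sigma_p<0.\end{cases}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $N=n+p$, and assume that $S_N(\br)\leq(A|\br|^h)^N$ for all $\br$, with $0<h<1$. Then, for $\eta'\leq\eta$ and $L'\geq L$,}
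\begin{align}
|M_{n,p}(\eta,L)|&\leq CA^NR^{Nh-p}\,\Gamma_p,\label{eq:size}\\
|M_{n,p}(\eta,L')-M_{n,p}(\eta,L)|&\leq CA^NR^{Nh-p}\,\Gamma_p\,(R/L)^{1-h},\label{eq:IR}\\
|M_{n,p}(\eta',L)-M_{n,p}(\eta,L)|&\leq CA^NR^{Nh-p}\,(\eta/R)^{\sigma_p}\quad\text{if }\sigma_p>0.\label{eq:UV}
\end{align}
\emph{The constant $C$ depends only on $n,p,h$, the dimension, the filter, and the test functions.}\medskip

With $h=\zeta_N/N$, the prefactor is the expected $R^{\zeta_{n+p}-p}$. Neither isotropy nor the direction of the cascade plays any role. The next result covers intermittency, the enstrophy cascade, and Gaussian statistics.

\medskip\noindent\textbf{Theorem 2.} \emph{The joint limit of $M_{n,p}$ as $\eta\to0$ and $L\to\infty$ exists in each of the following cases.}

(a) \emph{The velocity is homogeneous with finite moments of all orders, and $S_{p+1}(\br)\leq C|\br|^{\zeta_{p+1}}$ for small $\br$ with $\zeta_{p+1}>p-1$. Here $n$ is arbitrary.}

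(b) \emph{The vorticity $\omega$ is homogeneous with $\avg{|\omega|^{n+p}}<\infty$. In this case $|M_{n,p}|\leq CR^n\avg{|\omega|^{n+p}}$.}

(c) \emph{The ensemble is centered Gaussian, $S_2(\br)\leq A^2|\br|^{2h}$ with $0<h<1$, and $\lfloor p/2\rfloor(1-h)<1$.}\medskip

For $p=1$, condition (a) is the condition $\zeta_2>0$ of Ref.~\cite{LP}. For $p=2$ it is Onsager's condition $\zeta_3>1$. Its strengthening with $p$ is unavoidable.

\medskip\noindent\textbf{Theorem 3.} \emph{For every $p\geq1$ and $0<h<1$, in two and three dimensions, there are homogeneous isotropic ensembles, indexed by a sequence $\eta\to0$, whose realizations obey $|u(\bx+\br)-u(\bx)|\leq A|\br|^h$ with a fixed $A$, and for which removing the scales below $\eta$ changes $M_{2,p}$ by at least $c\,\eta^{\sigma_p}$, with $c>0$. If $\sigma_p<0$, there is a single such ensemble for which $M_{2,p}$ is unbounded as $\eta\to0$.}

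\medskip\noindent\textbf{Theorem 4.} \emph{Let $0<h<1/2$. In two and three dimensions there are Gaussian homogeneous isotropic ensembles, with energy spectrum $k^{-1-2h}$ for $1/L\ll k\ll1/\eta$ and a smooth cutoff of fixed shape at $k\sim1/\eta$, such that}
\begin{equation}
\limsup_{\eta\to0}\ \eta^{2-4h}\,|M_{2,4}|>0.
\end{equation}
\emph{This occurs for test functions that keep the four endpoints apart.}\medskip

The ensembles of Theorem 4 obey the fusion rules on which the UV argument of Ref.~\cite{G16} rests. Those rules therefore do not imply UV multilocality at all orders.

The paper is organized as follows. Section II sets up the problem, eliminates sweeping, and derives a multilinear estimate valid at every order. The elimination of sweeping is a coarse-grained form of the idea of Ref.~\cite{BL}. The use of coarse-scale material derivatives follows Isett \cite{Isett}, in whose estimates the exponent $\sigma_p$ already appears. The commutation of material derivatives with the pressure operator is familiar from the regularity theory of particle trajectories \cite{EM,Chemin}, and the quadratic gain from small scales generalizes the one in Ref.~\cite{CET}. Section III proves Theorems 1 and 2, and Section IV proves Theorems 3 and 4. Section V discusses the consequences for the three cascades and the limits of the results.

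\section{Multilinear estimates for the nonlinear interactions}

\subsection{Ensembles and the operators $\cO_n$}

We work in $\mathbb{R}^d$ with $d=2$ or $3$. An ensemble is a random incompressible field whose increments are statistically homogeneous and have moments of all orders, bounded for bounded separations. Only the moments named in the theorems enter the constants. For a homogeneous field we write $\nrm{f}_q=\avg{|f|^q}^{1/q}$. We call a homogeneous field \emph{regular} if it has bounded wavenumber support and finite moments of all orders. From now on we use units in which $R=1$; the powers of $R$ in the theorems follow by rescaling.

Let $G$ be a radial Schwartz function with $\hat G=1$ for $|\bk|\leq1/2$ and $\hat G=0$ for $|\bk|\geq1$. Set $G_\ell(\bx)=\ell^{-d}G(\bx/\ell)$ and
\begin{equation}
u_j=(G_{2^{-j}}-G_{2^{1-j}})*u,\qquad u_{\eta,L}=\sum_{1/L\leq2^j\leq1/\eta}u_j .
\end{equation}
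The kernel defining $u_j$ has zero integral, so $u_j$ is a weighted average of increments. It is regular, with wavenumbers in $2^{j-2}\leq|\bk|\leq2^j$. If $S_q(\br)\leq(A|\br|^h)^q$, Minkowski's inequality gives
\begin{equation}
\nrm{u_j}_q\leq CA\,2^{-hj},\qquad\nrm{\nabla u_j}_q\leq CA\,2^{(1-h)j}.\label{eq:blocks}
\end{equation}

Let $\cQ_{\alpha\beta}=\partial_\alpha\partial_\beta\nabla^{-2}$, with the multiplier set to zero at $\bk=0$, and let $\cP=1-\cQ$. We use the fact that $\nrm{\cQ_{\alpha\beta}f}_q\leq C_q\nrm{f}_q$ for $1<q<\infty$. This is the Calder\'on-Zygmund theorem, transferred to measure-preserving actions of $\mathbb{R}^d$ \cite{CW}.

For a polynomial functional of a regular field, let $\cL$ denote the time derivative computed from the Euler equation $\partial_tu=-\cP(u\cdot\nabla u)$. The operator $\cL$ obeys the product rule, commutes with spatial derivatives, and raises the degree by one. Its powers involve only Taylor coefficients at $t=0$, so no solution of the Euler equation is needed.

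To define $\cO_n$ \cite{LP,G08}, one splits the advecting velocity as $(u-\mathcal U)+\mathcal U$, where $\mathcal U$ is the mean of $u$ over the $2n$ endpoints. For each realization this gives
\begin{equation}
-\cL\prod_{k=1}^nw_{\alpha_k}=\cO_n\prod_{k=1}^{n+1}w_{\alpha_k}+\sum_{k=1}^n(\nabla_{\bx_k}+\nabla_{\bx_k'})\cdot\Big(\mathcal U\prod_{l=1}^nw_{\alpha_l}\Big).
\end{equation}
The first term on the right collects the contributions of $u-\mathcal U$, which can be written in terms of velocity differences. The second is the sweeping term. Apply $\cL^{p-1}$, which commutes with $\cO_n$, and average. The sweeping term vanishes by homogeneity, and induction on $p$ gives
\begin{equation}
\cO_n\cdots\cO_{n+p-1}F_{n+p}=(-1)^p\Big\langle\cL^p\prod_{k=1}^nw_{\alpha_k}\Big\rangle .
\end{equation}

Averaging a velocity difference over its endpoints against a Schwartz function produces a field
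\begin{equation}
W(\bx)=\int\phi(\by)\cdot u(\bx+\by)\,d\by,\qquad\int\phi\,d\by=0,
\end{equation}
with $\phi$ a Schwartz vector field. Given $n$ such test functions, we define
\begin{equation}
M_{n,p}(\eta,L)=(-1)^p\avg{\cL^p(W_1\cdots W_n)},\quad\text{evaluated on }u_{\eta,L}.
\end{equation}
Our constants depend on finitely many Schwartz seminorms of the test functions. The limits below are therefore limits of distributions in the $2n$ endpoints.

\subsection{Elimination of sweeping}

Let $\bar u=G*u$ and $\bar D=\cL+\bar u\cdot\nabla$. Since $\bar u$ is incompressible, $\bar D\Phi-\cL\Phi=\nabla\cdot(\bar u\Phi)$ for every homogeneous polynomial functional $\Phi$. The mean of a divergence vanishes, so $\avg{\cL^s\bar D\Phi}=\avg{\cL^{s+1}\Phi}$ for all $s\geq0$. Hence $\avg{\cL^p\Phi}=\avg{\bar D^p\Phi}$. With $W^{(m)}=\bar D^mW$, the product rule gives
\begin{equation}
M_{n,p}=(-1)^p\sum_{m_1+\cdots+m_n=p}\frac{p!}{m_1!\cdots m_n!}\,\big\langle W_1^{(m_1)}\cdots W_n^{(m_n)}\big\rangle .\label{eq:leibniz}
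\end{equation}
The field $W^{(m)}$ has degree $m+1$ in $u$, and we write $W^{(m)}[a_0,\ldots,a_m]$ for the associated symmetric multilinear form. Since $\int\phi=0$, we have $\avg{W^{(m)}}=\avg{\cL^mW}=0$ for every regular field. By polarization,
\begin{equation}
\avg{W^{(m)}[a_0,\ldots,a_m]}=0.\label{eq:meanzero}
\end{equation}

\subsection{The estimate for arbitrary order}

The following lemma shows that all arguments of $W^{(m)}$ act through their gradients, and that any two of them may instead be left undifferentiated. The first property controls the IR limit and the second controls the UV limit.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $q>m+1$, and let $a_0,\ldots,a_m$ be jointly homogeneous, regular, and incompressible. Then}
\begin{align}
\nrm{W^{(m)}[a_0,\ldots,a_m]}_{q/(m+1)}&\leq C\prod_{i=0}^m\nrm{\nabla a_i}_q,\label{eq:grad}\\
\nrm{W^{(m)}[a_0,\ldots,a_m]}_{q/(m+1)}&\leq C\nrm{a_0}_q\nrm{a_1}_q\prod_{i=2}^m\nrm{\nabla a_i}_q\qquad(m\geq1).\label{eq:two}
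\end{align}
\emph{The same bounds hold for $\cL^mW$ if each $\nrm{\nabla a_i}_q$ is replaced by $\nrm{\nabla a_i}_q+\nrm{a_i}_q$.}\medskip

To prove it, take the initial field $v+\epsilon_1z_1+\epsilon_2z_2$ and expand the formal Taylor series of its Euler evolution as
\begin{equation}
v(t)+\epsilon_1z_1(t)+\epsilon_2z_2(t)+\epsilon_1\epsilon_2z_{12}(t)+\cdots,\qquad z_{12}(0)=0.
\end{equation}
All identities below are identities between power series in $t$. Let $D=\partial_t+v\cdot\nabla$ and $B_{\alpha\beta}=\partial_\beta v_\alpha$.

\textbf{Step 1: commutators.} If $f$ is incompressible, then $\nabla\cdot(v\cdot\nabla f)=\nabla\cdot(Bf)$, so $\cQ D\cP=\cQ B\cP$. If $g$ is irrotational, then $v\cdot\nabla g=\nabla(v\cdot g)-B^{T}g$, so $\cP D\cQ=-\cP B^T\cQ$. It follows that
\begin{equation}
[D,\cQ]=-\cQ B\cP-\cP B^T\cQ,\qquad[D,\partial_\beta]=-B_{\gamma\beta}\partial_\gamma .\label{eq:comm}
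\end{equation}
The first identity of this step also turns the variational equations into
\begin{equation}
Dz_i=(\cQ-\cP)Bz_i,\qquad DB=(\cQ-\cP)B^2,\qquad Dz_{12}=(\cQ-\cP)Bz_{12}-\cP\,\nabla\cdot Z,\label{eq:var}
\end{equation}
where $Z=z_1\otimes z_2+z_2\otimes z_1$. The equation for $B$ holds because each column $\partial_\beta v$ solves the linearized equation.

\textbf{Step 2: the second variation is a divergence.} Define $\Theta(t)$ by $\Theta(0)=0$ and
\begin{equation}
D\Theta_{\alpha\beta}=B_{\beta\gamma}\Theta_{\alpha\gamma}+(\cQ-\cP)_{\alpha\gamma}(B_{\gamma\delta}\Omega_{\delta\beta})-\cP_{\alpha\gamma}Z_{\gamma\beta},\qquad
\Omega_{\alpha\beta}=\cQ_{\beta\gamma}\Theta_{\alpha\gamma}-\cQ_{\alpha\gamma}\Theta_{\beta\gamma}.\label{eq:theta}
\end{equation}
Let $Y_\alpha=\partial_\beta\Theta_{\alpha\beta}$. The tensor $\Omega$ is antisymmetric and $\partial_\beta\Omega_{\alpha\beta}=(\cP Y)_\alpha$, so $\partial_\beta(B_{\gamma\delta}\Omega_{\delta\beta})=(B\cP Y)_\gamma$. Equation~\eqref{eq:comm} and $\partial_\gamma B_{\gamma\beta}=0$ give $DY_\alpha=\partial_\beta(D\Theta_{\alpha\beta}-B_{\beta\gamma}\Theta_{\alpha\gamma})$. Therefore
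\begin{equation}
DY=(\cQ-\cP)B\cP Y-\cP\,\nabla\cdot Z .
\end{equation}
The incompressible field $z_{12}$ solves the same equation with the same initial value. Their Taylor coefficients agree, so $(z_{12})_\alpha=\partial_\beta\Theta_{\alpha\beta}$.

\textbf{Step 3: two closed classes of fields.} Call a field \emph{admissible} if it is built from the components of $B,z_1,z_2,\Theta$ by finitely many linear combinations, products, and applications of the $\cQ_{\alpha\beta}$. No derivatives are allowed. By Eqs.~\eqref{eq:comm}--\eqref{eq:theta} and the product rule, $D$ maps admissible fields to admissible fields. The recursion $\nabla D^{s+1}v=D\nabla D^sv+(\nabla D^sv)B$ then shows that every $\nabla D^sv$ is admissible.

Call a field \emph{averaged} if it is a finite sum of terms
\begin{equation}
I(\bx)=\int K(\by_1,\ldots,\by_r)\,\Pi(\bx+\by_1,\ldots,\bx+\by_r)\,d\by_1\cdots d\by_r .
\end{equation}
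Here $K$ is a Schwartz function and $\Pi(\bx_1,\ldots,\bx_r)$ is a product of factors of two kinds: $f(\bx_i)$ with $f$ admissible, and $g(\bx_i)-g(\bx_j)$ with $g$ a component of some $D^sv$. Products of averaged fields are averaged. So are their gradients, because the derivative can be moved onto $K$.

The class is also closed under $\bar D_0=\partial_t+\bar v\cdot\nabla$. Indeed, integration by parts gives
\begin{equation}
\bar D_0I=\int K\,\dot\Pi+\sum_{i=1}^r\int\nabla_{\by_i}K\cdot[v(\bx+\by_i)-\bar v(\bx)]\,\Pi ,
\end{equation}
where $\dot\Pi$ is obtained from the product rule with $f\to Df$ and $g\to Dg$. The bracket equals $\int G(\by)[v(\bx+\by_i)-v(\bx+\by)]\,d\by$, which is a factor of the second kind with one more integration variable.

\textbf{Step 4: the bounds.} The field $W[v]$ is averaged because $\int\phi=0$. The fields $W[z_i]$ and $\bar z_i$ are averaged by definition. The fields $W[z_{12}]$ and $\bar z_{12}$ are averaged by Step 2 and one integration by parts. The coefficients of $1$ and $\epsilon_1\epsilon_2$ in $\bar D^mW$ are obtained from $W[v]$, $W[z_i]$, $W[z_{12}]$ by repeated application of $\bar D_0$, $\bar z_i\cdot\nabla$, and $\bar z_{12}\cdot\nabla$. They are therefore averaged.

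Set $t=0$, where $\Theta=0$. An admissible monomial of degree $s\leq m+1$ is bounded in $\nrm{\cdot}_{q/s}$ by the product of the $\nrm{\cdot}_q$ norms of its entries $B,z_1,z_2$. This follows from H\"older's inequality and the boundedness of $\cQ$, since $q/s>1$. A factor of the second kind has norm at most $|\by_i-\by_j|$ times that of $\nabla g$, and $\nabla g$ is admissible. The powers of $|\by_i-\by_j|$ are integrable against $K$. Minkowski's and H\"older's inequalities now give
\begin{equation}
\nrm{W^{(m)}[v,\ldots,v]}_{q/(m+1)}\leq C\nrm{\nabla v}_q^{m+1},\qquad
\nrm{W^{(m)}[z_1,z_2,v,\ldots,v]}_{q/(m+1)}\leq C\nrm{z_1}_q\nrm{z_2}_q\nrm{\nabla v}_q^{m-1}.
\end{equation}
Polarization in $v$ yields Eqs.~\eqref{eq:grad} and \eqref{eq:two}.

For $\cL^mW$, add $v$ itself to the generators of the admissible class. Closure under $D$ persists because $Dv=\cQ(Bv)$. Then $\bar v$ is averaged, so the averaged class is closed under $\partial_t=\bar D_0-\bar v\cdot\nabla$, and the same argument applies. This proves Lemma 1.

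\subsection{Interactions among dyadic scales}

\noindent\textbf{Lemma 2.} \emph{Assume Eq.~\eqref{eq:blocks} with $q>m+1$, and let $j_*=\max(0,j_0,\ldots,j_m)$. Then}
\begin{equation}
\nrm{W^{(m)}[u_{j_0},\ldots,u_{j_m}]}_{q/(m+1)}\leq CA^{m+1}\,2^{-2j_*}\prod_{i=0}^m2^{(1-h)j_i}.\label{eq:dyadic}
\end{equation}
\emph{The arguments may come from different jointly homogeneous fields that obey Eq.~\eqref{eq:blocks}. If all $2^{j_i}\geq1/L$, the same bound holds for $\cL^mW$, with $C$ depending on $L$.}\medskip

Order the indices as $j_0\geq j_1\geq\cdots$, and fix a large constant $c_0$ depending on $m$.

\textbf{Case 1:} $j_0\leq c_0$. Use Eq.~\eqref{eq:grad}.

\textbf{Case 2:} $j_0>c_0$ and $j_1\geq j_0-c_0$. Use Eq.~\eqref{eq:two} with the two smallest scales undifferentiated. This gains a factor $2^{-j_0-j_1}\leq C2^{-2j_0}$.

\textbf{Case 3:} $j_0>c_0$, and either $j_1<j_0-c_0$ or $m=0$. Each term of $W^{(m)}$ is a product of spatial derivatives of one factor $\cL^sW$ and of factors $\cL^{s'}\bar u$. The factor that contains $u_{j_0}$ is a filtered version of a field with wavenumbers $|\bk|\geq2^{j_0-3}$. If its filter is $G$, it vanishes. Otherwise, $\phi$ can be replaced by $\phi-G_{2^{4-j_0}}*\phi$ without changing it. This new test function has zero integral, and each of its Schwartz seminorms is $O(2^{-2j_0})$. Equation~\eqref{eq:grad} then gives the result.

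The same three cases apply to $\cL^mW$, since $\nrm{u_j}_q\leq CLA\,2^{(1-h)j}$ when $2^j\geq1/L$.

\section{Multilocality proof}

\subsection{Preliminaries}

Expand $W^{(m)}$, evaluated on $u_{\eta,L}$, into dyadic terms. Because $h<1$, the sum of $2^{(1-h)j_i}$ over $j_i\leq j$ is $O(2^{(1-h)j})$. By Lemma 2, the terms whose largest index equals $j$ have total norm at most
\begin{equation}
CA^{m+1}2^{-\sigma_mj}\quad(j\geq0),\qquad CA^{m+1}2^{(m+1)(1-h)j}\quad(j<0),\label{eq:shell}
\end{equation}
where we used $\sigma_m=2-(m+1)(1-h)$. Summing over $2^j\leq1/\eta$ gives
\begin{equation}
\nrm{W^{(m)}}_{q/(m+1)}\leq CA^{m+1}\Gamma_m .\label{eq:factor}
\end{equation}

For Theorem 1 we take $q=N$. This is allowed because $m\leq p$ and $n\geq2$. Since $\sum_k(m_k+1)=N$, H\"older's inequality bounds each term of Eq.~\eqref{eq:leibniz} by $CA^N\prod_k\Gamma_{m_k}$.

We claim that $\prod_k\Gamma_{m_k}\leq C\Gamma_p$. If some $m_k=p$, the other factors are $\Gamma_0=1$. Otherwise all $m_k<p$. If $\sigma_p\geq0$, all the factors then equal $1$. If $\sigma_p<0$, add the exponents $-\sigma_{m_k}=m_k(1-h)-(1+h)$ over those $k$ with $\sigma_{m_k}\leq0$. The sum is strictly less than $-\sigma_p$, which leaves room for any logarithms. This proves Eq.~\eqref{eq:size}.

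\subsection{UV multilocality proof}

Assume $\sigma_p>0$, so that $\sigma_m\geq\sigma_p>0$ for all $m\leq p$. Lowering $\eta$ to $\eta'$ adds to $W^{(m)}$ only terms whose largest index satisfies $2^j>1/\eta$. By Eq.~\eqref{eq:shell}, their total norm is at most $CA^{m+1}\eta^{\sigma_m}$. We change the cutoff in one factor of Eq.~\eqref{eq:leibniz} at a time and bound the other factors by Eq.~\eqref{eq:factor}. This gives Eq.~\eqref{eq:UV}.

\subsection{IR multilocality proof}

Raising $L$ to $L'$ adds to $W^{(m)}$ only terms in which some index satisfies $2^{j_i}<1/L$. Such an index is negative and does not affect $j_*$, so its sum in Eq.~\eqref{eq:dyadic} contributes $CL^{-(1-h)}$. The sum over the remaining $m$ indices is at most $C\Gamma_{m-1}\leq C\Gamma_m$, and it is absent if $m=0$. The added terms thus have norm at most $CA^{m+1}\Gamma_mL^{-(1-h)}$. Changing one factor at a time gives Eq.~\eqref{eq:IR}, for either sign of $\sigma_p$. This completes the proof of Theorem 1.

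\subsection{Intermittent ensembles and the enstrophy cascade}

To prove Theorem 2(a), we use a different moment for each factor of Eq.~\eqref{eq:leibniz}. Choose $\zeta$ with $p-1<\zeta<\min(\zeta_{p+1},p)$. Interpolating between the moment of order $p+1$ and a sufficiently high moment gives $S_q(\br)\leq C_q|\br|^\zeta$ for every $q\geq p+1$ and small $\br$. The bound extends to all $\br$ because $u$ has finite moments. Hence Eq.~\eqref{eq:blocks} holds with $h=\zeta/q\in(0,1)$.

For a small $\epsilon>0$, define $q_k$ by
\begin{equation}
\frac{m_k+1}{q_k}=\frac{\max(m_k-1,0)}{\zeta}+\epsilon .
\end{equation}
The right sides add up to at most $(p-1)/\zeta+n\epsilon<1$, so H\"older's inequality applies. We have $q_k\geq p+1$ for small $\epsilon$. This is clear if $m_k\leq1$, and for $2\leq m_k\leq p$ it follows from
\begin{equation}
\frac{m_k-1}{\zeta}<\frac{m_k-1}{p-1}\leq\frac{m_k+1}{p+1}.
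\end{equation}
Finally, with $h=\zeta/q_k$ we get $\sigma_{m_k}=\zeta(m_k+1)/q_k-(m_k-1)>0$. By Eq.~\eqref{eq:shell}, the dyadic expansion of each factor converges absolutely in $\nrm{\cdot}_{q_k/(m_k+1)}$, which proves (a).

For Theorem 2(b), Eqs.~\eqref{eq:leibniz} and \eqref{eq:grad} show that $M_{n,p}$ is a bounded $N$-linear form in $\nabla u_{\eta,L}$, in the norm $\nrm{\cdot}_N$. This gradient is obtained from $\omega_{\eta,L}$ by the operators $\cQ_{\alpha\beta}$. The filtered vorticity obeys $\nrm{\omega_{\eta,L}}_N\leq C\nrm{\omega}_N$. It converges in norm as $\eta\to0$ by continuity of translations, and as $L\to\infty$ by the mean ergodic theorem. Both assertions of (b) follow.

\subsection{Gaussian ensembles}

For a Gaussian ensemble, Eq.~\eqref{eq:blocks} holds for every $q$. Expand Eq.~\eqref{eq:leibniz} into dyadic terms and then into Wick pairings. The contribution of a pairing is the mean of the same multilinear expression with each pair supplied by its own independent copy of $u$, so Lemma 2 applies to it. Paired indices differ by at most one. At the cost of a constant, we may therefore assign a single index $j_a$ to each pair $a$.

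If all the arguments of some factor are paired among themselves, that factor is independent of the others, and the contribution vanishes by Eq.~\eqref{eq:meanzero}. We discard such pairings.

For $J\geq1$, let $s$ be the number of arguments with index at least $J$, and let $f$ be the number of factors that contain such an argument. Put $e(J)=(1-h)s-2f$. The product of the bounds \eqref{eq:dyadic} is
\begin{equation}
CA^N\prod_{J\geq1}2^{e(J)}\prod_{j_a<0}2^{2(1-h)j_a}.
\end{equation}
The number $s$ is even and $s\leq p+f$. Let $P=\lfloor p/2\rfloor$ and $\delta=2-2P(1-h)$, which is positive by assumption.

\textbf{Case 1:} $f=1$. The $s$ arguments are paired among themselves, so they cannot fill their factor. Thus $s\leq p$, hence $s\leq2P$, and $e(J)\leq-\delta$.

\textbf{Case 2:} $f=2$. Then $s\leq2P+2$, and $e(J)\leq-\delta-2h$.

\textbf{Case 3:} $f\geq3$. Then $s\leq2P+1+f$, and $e(J)<-\delta+3-f\leq-\delta$.

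The first product is therefore at most $2^{-\delta j_{\max}}$, where $j_{\max}=\max(0,\max_aj_a)$. The number of choices for the nonnegative indices is polynomial in $j_{\max}$, and the negative indices sum geometrically. The series converges absolutely, which proves Theorem 2(c).

\section{Breakdown of multilocality in the UV limit}

Both counterexamples use perturbations of steady Euler flows. For these, the linearized Euler operator has the classical form $\cA=\cJ\cH$, with $\cJ$ antisymmetric and $\cH$ symmetric \cite{AK}. For a planar flow $V$ whose streamfunction satisfies $\nabla^2\Psi=-K^2\Psi$, acting on vorticity perturbations,
\begin{equation}
\cJ=-V\cdot\nabla,\qquad\cH=1+K^2\nabla^{-2}.\label{eq:JH2}
\end{equation}
For a three-dimensional flow with $\nabla\times V=V$, acting on incompressible velocity perturbations,
\begin{equation}
\cJ f=\cP(V\times f),\qquad\cH f=\nabla\times f-f.\label{eq:JH3}
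\end{equation}

\subsection{Optimality of the threshold}

Let $K$ be a large integer, $\bk_0=(1,1)$, and $\bk_1=\bk_0+K(1,p-1)$. Consider the planar flow
\begin{equation}
u=v+K^{-h}(\lambda V+\mu z),\qquad V=2(\sin Kx_2,-\sin Kx_1),\qquad\lambda,\mu\in[0,1],
\end{equation}
where $v$ and $z$ are the plane waves with vorticities $\cos(\bk_0\cdot\bx)$ and $K\cos(\bk_1\cdot\bx)$. Its increments are bounded by $C\min(r,1)+CK^{-h}\min(Kr,1)\leq Ar^h$. We make it homogeneous and isotropic by a uniformly random translation over the period and a uniformly random rotation. For $d=3$, we extend it independently of $x_3$ before rotating.

As the observable we take $\avg{|\phi*u|^2}$, where $\phi$ is a radial scalar function, $\hat\phi$ is supported in $1\leq|\bk|\leq2$, and $\hat\phi(\bk_0)\neq0$. This is a sum of $d$ terms of the form $\avg{W_1W_2}$, and it is unaffected by the rotation. It suffices to prove the lower bound for the sum.

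With $\eta=1/K$, only the steady flow $v$ survives the cutoff, so $M_{2,p}=0$. For the full field, $M_{2,p}$ is a polynomial of degree at most $p+2$ in $(\lambda,\mu)$. Since $V$ is steady and $\phi*V=0$, the coefficient of $\lambda^p\mu$ is
\begin{equation}
2(-1)^pK^{-(p+1)h}\sum_{m=0}^p\binom pm\avg{(\phi*\cA^{p-m}v)\cdot(\phi*\cA^mz)}.
\end{equation}
Each application of $\cA$ shifts the wavevector by $K$ along one axis. Reaching $\bk_0$ from $\bk_1$ takes $p$ steps, so only $m=p$ contributes. The coefficient is thus a fixed nonzero multiple of $K^{1-(p+1)h}\,T$, where $T$ is the amplitude of $e^{i\bk_1\cdot\bx}$ in $(\cA^*)^pe^{i\bk_0\cdot\bx}$.

By Eq.~\eqref{eq:JH2}, $\cA^*=\cH\,V\cdot\nabla$. A step from $\bk$ in the positive $x_2$ direction multiplies the amplitude by the first component of $\bk$. A step in the positive $x_1$ direction multiplies it by minus the second component. Each step is followed by the factor $1-K^2/|\bk|^2$, evaluated at the new wavevector. This factor is $2/K+O(K^{-2})$ after the first step, and it tends to $i^2/(1+i^2)$ at $\bk_0+K(1,i)$ for $i\geq1$.

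A path from $\bk_0$ to $\bk_1$ is determined by the number $l$ of steps that precede its single $x_1$ step. The paths with $l=0$ and $l=1$ give equal leading contributions, and those with $l\geq2$ are $O(K^{p-1-l})$. For $p\geq2$ we obtain
\begin{equation}
T=-4K^{p-2}\prod_{i=1}^{p-1}\frac{i^2}{1+i^2}+O(K^{p-3}).
\end{equation}
For $p=1$, only $l=0$ occurs and $T=-2/K+O(K^{-2})$.

The coefficient of $\lambda^p\mu$ therefore has size $K^{p-1-(p+1)h}=\eta^{\sigma_p}$. The maximum modulus on $[0,1]^2$ of a polynomial of bounded degree controls each of its coefficients. Hence some $(\lambda,\mu)$ gives $|M_{2,p}|\geq c\,\eta^{\sigma_p}$.

If $\sigma_p<0$, choose $K_i$ growing so fast that the wavenumber bands are well separated and $2^{-i}K_i^{-\sigma_p}\to\infty$. Select the $i$th ensemble with probability $2^{-i}$. Moving the cutoff across the $i$th band then changes $M_{2,p}$ by an amount that tends to infinity. This proves Theorem 3.

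\subsection{Ensembles that obey the fusion rules}

Let $u^0$ be the centered, isotropic, nonhelical Gaussian field with spectrum $k^{-1-2h}$, where $0<h<1/2$. Let $z$ be an independent centered isotropic Gaussian field with a smooth spectrum supported in a thin shell around $|\bk|=1$. For $d=3$ we take $z$ to have positive helicity only, so isotropy refers to proper rotations. With $L$ large and fixed, and $\eta$ a power of $1/2$, consider
\begin{equation}
u=u^0_{\eta,L}+\sqrt\lambda\,z_\eta,\qquad z_\eta(\bx)=\eta^hz(\bx/\eta).\label{eq:gauss}
\end{equation}
The parameter $\lambda\geq0$ changes only the shape of the cutoff. In the inertial range the statistics are those of $u^0$, with $\zeta_n=nh$.

We first check the fusion rules. Shrink $s$ of the velocity differences in $F_n$ by a factor $\epsilon$. The covariance of $u^0$ between a small difference and a large one is $O(\epsilon)$ if they are detached, and $O(\epsilon^{2h})$ if they share an endpoint. Both are $o(\epsilon^h)$. The normalized small differences are thus asymptotically independent of the large ones, which is the universality hypothesis of Ref.~\cite{G16} for either cascade direction. Wick's theorem gives
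\begin{equation}
F_n=F_sF_{n-s}+O(\epsilon^{(s+1)h}).
\end{equation}
This is the fusion rule with exponent $\zeta_s=\zeta_n-\zeta_{n-s}$. Its amplitude vanishes for odd $s$, which only improves the upper bounds that a locality argument needs. For $s=1$ we get $O(\epsilon)$ and $O(\epsilon^{\zeta_2})$, which are the detached and attached rules used in Ref.~\cite{G16}.

The divergence comes from the mean response of the small scales to a large-scale wave. This is the mechanism of eddy viscosity studied by Crow \cite{Crow} and Kraichnan \cite{Kr76}, taken here to a higher order in time. Let $v=\ba\,e^{i\kappa\bn\cdot\bx}$, where $\kappa$ is real and $\ba$ is a unit vector orthogonal to the unit vector $\bn$. For $d=3$, let $\ba$ be circularly polarized. Take the part of $\cL^4(v+z)$ that is linear in $v$ and quartic in $z$, and average over $z$. By homogeneity and isotropy the result is $\rho(\kappa)v$ for a scalar $\rho$. For $d=3$, the two signs of $\kappa$ give the two helicities.

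\medskip\noindent\textbf{Lemma 3.} \emph{If the shell is thin enough, then $|\rho(\kappa)|\leq C\kappa^2$ for $|\kappa|\leq1$, and $\rho(\kappa)/\kappa^2\to\nu_4\neq0$ as $\kappa\to0$.}\medskip

We prove Lemma 3 in Section IV.C. Granting it, we note that $M_{2,4}$ for the field \eqref{eq:gauss} is a cubic polynomial in $\lambda$. The coefficient of $\lambda^2$ is the part of
\begin{equation}
\sum_{m=0}^4\binom4m\avg{(\cL^mW_1)(\cL^{4-m}W_2)}
\end{equation}
that has four arguments $z_\eta$ and two arguments $u^0_{\eta,L}$.

\textbf{Case 1:} Both factors contain $z_\eta$. In each factor the largest dyadic index has $2^j\sim1/\eta$. By Lemma 2, the product is $O(\eta^{\sigma_m+\sigma_{4-m}})=O(\eta^{6h-2})$.

\textbf{Case 2:} One factor consists of exactly the four arguments $z_\eta$. It has zero mean and is independent of the other factor, so the term vanishes.

\textbf{Case 3:} One factor is $\cL^4W$, with four arguments $z_\eta$ and one argument $u^0_{\eta,L}$. Averaging over $z_\eta$ multiplies each Fourier mode of that argument by $\eta^{4h-4}\rho(\eta\kappa)$.

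By Lemma 3 and dominated convergence, the coefficient of $\lambda^2$ is
\begin{equation}
-\nu_4\,\eta^{4h-2}\,\avg{W_1\nabla^2W_2+W_2\nabla^2W_1}+o(\eta^{4h-2}),\label{eq:div}
\end{equation}
where the average is taken in $u^0$ with only the cutoff $L$. This average is the endpoint average of $\sum_k(\nabla^2_{\bx_k}+\nabla^2_{\bx_k'})F_2$. For separations much smaller than $L$, the trace of this tensor is proportional to
\begin{equation}
|\bx_1-\bx_2'|^{2h-2}+|\bx_1'-\bx_2|^{2h-2}-|\bx_1-\bx_2|^{2h-2}-|\bx_1'-\bx_2'|^{2h-2},
\end{equation}
with a nonzero coefficient and a correction that vanishes as $L\to\infty$. We can therefore choose test functions supported near four distinct points for which the average in Eq.~\eqref{eq:div} is nonzero. A cubic polynomial is determined by its values at $\lambda=0,1,2,3$. At least one of these four cutoff shapes thus has $\limsup\eta^{2-4h}|M_{2,4}|>0$, which is Theorem 4.

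\subsection{The fourth-order response}

We first reduce Lemma 3 to a spectrum concentrated on the unit shell. By Wick's theorem,
\begin{equation}
\rho(\kappa)=\iint\cK(\kappa,\bq,\bq')\,\mathfrak m(d\bq)\,\mathfrak m(d\bq'),
\end{equation}
where $\mathfrak m$ is the spectral measure of $z$. Up to a combinatorial constant, $\cK$ is a component of the five-linear form of $\cL^4u$, evaluated on $v$ and on unit plane waves with wavevectors $\pm\bq,\pm\bq'$.

Apply Eq.~\eqref{eq:two} for $\cL^4W$ to these waves, made homogeneous by random phases. Take $R=1/|\kappa|$ and leave two of the short waves undifferentiated. With $R$ restored, the bound reads
\begin{equation}
|\cK|\leq CR^{-1}(1+R^{-1})^2(|\kappa|+R^{-1})\leq C\kappa^2\qquad(|\kappa|\leq1).
\end{equation}

The kernel is built from polynomials, polarization projectors, and projectors $\cP$ at partial sums of the five wavevectors. A vertex whose partial sum is zero vanishes, and the projector at $\kappa\bn$ does not depend on $\kappa$. Hence $\cK$ is real analytic near $\kappa=0$ whenever $\bq\neq\pm\bq'$. It follows that $\cK/\kappa^2$ tends to a bounded function that is continuous for $\bq\neq\pm\bq'$.

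The limit $\nu_4$ therefore exists. It is weakly continuous in $\mathfrak m$ at the uniform measure on the unit shell, for which $\bq=\pm\bq'$ has measure zero. It suffices to show that $\nu_4\neq0$ for that measure.

For that measure, every realization $z=V$ is a steady flow of the type in Eq.~\eqref{eq:JH2} with $K=1$, or of the type in Eq.~\eqref{eq:JH3}. Write $(f,g)=\avg{f^*\cdot g}$ and $\mathcal E=\avg{|V|^2}$. The wave $v$ is an eigenfunction of $\cH$, with an eigenvalue that we call $H_\kappa$. Normalizing $(v,v)=1$, and using $\cA^*=-\cH\cJ$, we find
\begin{equation}
\rho(\kappa)=(v,(\cJ\cH)^4v)=H_\kappa\,(\cJ g,\cH\cJ g),\qquad g=\cH\cJ v.\label{eq:rho}
\end{equation}
The field $\cJ g$ is quadratic in $V$. It splits into its mean and a Wick-ordered part, and these contribute separately. If $b(\bq,\bq')$ is the sum of the two amplitudes generated by the pair $\bq,\bq'$, the Wick-ordered part contributes $\frac12\mathcal E^2\,\overline{b^*\cH b}$. The bar denotes the average over independent uniformly distributed unit vectors $\bq,\bq'$.

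\textbf{Case $d=2$.} Here $v$ stands for the vorticity $e^{i\kappa x_1}$, and $H_\kappa=1-\kappa^{-2}$. Let $\bq=(\cos\theta,\sin\theta)$. Since $\cH=2\kappa\cos\theta+O(\kappa^2)$ at $\bq+\kappa\bn$, a unit streamfunction mode contributes $-\kappa^2\sin2\theta+O(\kappa^3)$ to $g$.

The $\kappa^3$ term in the mean of $\cJ g$ is odd in $\bq$ and integrates to zero. The mean is thus $O(\kappa^4)$ and contributes $O(\kappa^6)$ to $(\cJ g,\cH\cJ g)$. For the Wick-ordered part,
\begin{equation}
b=-\kappa^2\sin(\theta'-\theta)\,(\sin2\theta'-\sin2\theta)+O(\kappa^3).
\end{equation}
Because $\cJ g$ is a divergence, $|b|\leq C\kappa^2|\bq+\bq'+\kappa\bn|$. This cancels the singularity of $\cH$ and justifies passing to the limit under the average. At fixed $\vartheta=\theta'-\theta$, the mean of $(\sin2\theta'-\sin2\theta)^2$ is $2\sin^2\vartheta$. Therefore
\begin{equation}
\nu_4=-\mathcal E^2\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\sin^4\vartheta\Big(1-\frac1{2+2\cos\vartheta}\Big)=-\mathcal E^2\Big(\frac38-\frac14\Big)=-\frac{\mathcal E^2}{8}.
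\end{equation}

\textbf{Case $d=3$.} Here $H_\kappa\to-1$. Writing $\cA f=-\cP\,\nabla\cdot(V\otimes f+f\otimes V)$ and integrating by parts gives
\begin{equation}
g=-\cA^*v=-2i\kappa\,\cP\big(SV\,e^{i\kappa\bn\cdot\bx}\big),\qquad S=\tfrac12(\bn\otimes\ba+\ba\otimes\bn).
\end{equation}
The matrix $S$ is traceless and $\operatorname{tr}S^*S=1/2$. The mean of $\cJ g$ is $o(\kappa)$. Indeed, its leading term is proportional to $\avg{V\times\cP SV}$, and an isotropic average cannot produce a vector that is linear in a symmetric traceless tensor.

Let $\be_\bq$ be the unit vector with $i\bq\times\be_\bq=\be_\bq$, and let $\cP_\bq$ be the projector orthogonal to $\bq$. With $\bk=\bq+\bq'$, Eq.~\eqref{eq:rho} gives
\begin{equation}
\nu_4=-2\mathcal E^2\,\overline{\bb^*\cdot(i\bk\times\bb)-|\cP_\bk\bb|^2},\qquad
\bb=\be_\bq\times\cP_{\bq'}S\be_{\bq'}+\be_{\bq'}\times\cP_\bq S\be_\bq .\label{eq:nu3}
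\end{equation}
Choose axes in which $\bq=(\sn,0,\cs)$ and $\be_\bq=(\cs,i,-\sn)/\sqrt2$, with $\cs^2+\sn^2=1$. The primed vectors are obtained by $\sn\to-\sn$, and $\bk=(0,0,2\cs)$.

The half-turn about $\bk$ exchanges the two waves. Consequently, only $S_{13}$ and $S_{23}$ contribute to the components of $\bb$ transverse to $\bk$. Keeping only these entries,
\begin{align}
\sqrt2\,\cP_\bq S\be_\bq&=S_{13}(-2\sn\cs^2,\,0,\,2\cs\sn^2)+S_{23}(-i\cs\sn,\,-\sn,\,i\sn^2),\\
(b_1,b_2)&=2\cs\sn^2\,(iS_{13},\,-2\cs S_{13}-iS_{23}).
\end{align}
The expression under the bar in Eq.~\eqref{eq:nu3} is then
\begin{equation}
4\cs^2\sn^4\big[(4\cs^2-1)|S_{13}|^2-|S_{23}|^2\big],
\end{equation}
plus terms proportional to $S_{13}^*S_{23}$ and its conjugate. Averaging over the orientation of the axes removes these cross-terms, and it replaces $|S_{13}|^2$ and $|S_{23}|^2$ by $\operatorname{tr}(S^*S)/10=1/20$. The variable $\xi=\bq\cdot\bq'=\cs^2-\sn^2$ is uniform on $[-1,1]$, and $8\cs^2\sn^4(2\cs^2-1)=\xi(1+\xi)(1-\xi)^2$. Therefore
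\begin{equation}
\nu_4=-\frac{\mathcal E^2}{10}\int_{-1}^1\frac{d\xi}{2}\,\xi(1+\xi)(1-\xi)^2=-\frac{\mathcal E^2}{10}\Big(-\frac2{15}\Big)=\frac{\mathcal E^2}{75}.
\end{equation}
This proves Lemma 3.

\section{Conclusion}

In the IR limit, the coarse-grained terms $\cO_n\cdots\cO_{n+p-1}F_{n+p}$ are local at every order. The two-blob fusion rule and the decorrelation exponent of Ref.~\cite{G16} are not needed. This applies equally to the inverse energy cascade, where $\eta$ can be held at the forcing scale. For the enstrophy cascade, a vorticity moment suffices for both limits at all orders and gives the expected $R^n$ bound, although we obtain no IR rate in that borderline case.

In the UV limit, the order matters. For $p=1$, the exponents $1-h$ and $2h$ of Theorem 1 agree with those for the energy flux \cite{EA}. For the Kolmogorov value $h=1/3$, the term with $p=2$ grows at most logarithmically with $R/\eta$. The terms with $p\geq3$ grow at most as $(R/\eta)^{2(p-2)/3}$, and this power is attained. Gaussian statistics postpone the failure to exactly $p=4$.

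It is useful to see where the threshold is missed in Section III.C of Ref.~\cite{G16}. The cross-terms are written there with every spatial derivative acting on the whole velocity product. Such a derivative moves a cluster of nearby points rigidly and costs nothing. When the operators are composed, however, an inner derivative acts only on the factors produced by its own operator, so it does change the separations within the cluster. Counting $p+1$ velocity differences at a small scale $\ell$, together with $p-1$ inner derivatives, gives $\ell^{\zeta_{p+1}-(p-1)}$. This count is only an explanation, but it reproduces the threshold proved above.

Our results have three limitations. First, the positive results concern the complete term, averaged over its endpoints. We do not claim pointwise convergence, or the absolute convergence of each pressure integral separately. Second, the counterexamples are not stationary states of the Navier-Stokes equations. They show that scaling, isotropy, and the fusion rules cannot establish UV multilocality at all orders, but they leave open whether the dynamics supplies further cancellations in a real energy cascade. Third, we have shown that the Gaussian threshold of Theorem 2(c) cannot be lowered only for $p=4$. Arguments that use repeated applications of $\cO_n$ in an energy cascade will need to identify such dynamical cancellations, or else retain the dependence on the small-scale cutoff.

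\end{document}
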